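\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem,booktabs,tabularx}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}\newcommand{\cC}{\mathcal C}
\newcommand{\fu}{\mathfrak u}\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
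\newcommand{\fn}{\mathfrak n}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\pr}{\operatorname{pr}}
\newcommand{\dist}{\operatorname{dist}}\newcommand{\WF}{\operatorname{WF}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[Groups without infinite Riesz sets]{Compact connected groups and symmetric spaces without infinite Riesz sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the compact connected groups whose dual contains an
infinite Riesz set. The exceptions are exactly the Lie groups all of
whose representations are self-dual. In particular, every infinite set
of irreducible representations of $SU(2)$ contains the spectrum of a
nonzero singular measure. A simply connected symmetric space of compact
type has an infinite Riesz set if and only if its Weyl group does not
contain $-1$. On a sphere of dimension at least two we also show that
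every measurable function agrees, off a set of arbitrarily small
measure, with a function in $\bigcap_{p<2}L^p$ whose Laplace series is
as lacunary as we please. The proofs rest on a Besicovitch-type
construction of random eigenfunctions whose standard deviation
approximates a prescribed function in $L^p$, $p<2$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}
Let $G$ be a compact group and let $\widehat G$ be the set of classes
of its irreducible unitary representations. For $\pi\in\widehat G$,
write $\cH_\pi$ for the span of the matrix coefficients of $\pi$. The
representation is \emph{self-dual} when
$\overline{\cH_\pi}=\cH_\pi$. Given $E\subseteq\widehat G$, put
\[
 M_E(G)=\Bigl\{\mu\in M(G):\int_G\overline u\dd\mu=0
   \text{ for all }u\in\cH_\pi,\ \pi\notin E\Bigr\},
\]
and $L^p_E(G)=M_E(G)\cap L^p(G)$. One calls $E$ a \emph{Riesz set}
when $M_E(G)=L^1_E(G)$. Finite sets have this property. So do Sidon
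sets and, more generally, $\Lambda(p)$ sets with $p>1$.

Every infinite subset of the dual of a compact abelian group contains
an infinite Sidon set. For nonabelian groups, the first problem about
any class of thin sets is whether it has infinite members. Among
connected groups, this was decided for Sidon sets by Cartwright and
McMullen \cite{CM} and for central $\Lambda(p)$ sets by Hare and Wilson
\cite{HW}. After work of Cecchini \cite{Cecchini}, Giulini and
Travaglini \cite{GT} proved that a compact connected semisimple Lie
group has no infinite $\Lambda(p)$ set for any $p>0$.

These obstructions do not apply to Riesz sets. They come from the
failure of a norm inequality, and the positive integers, which form a
Riesz set, satisfy no $\Lambda(p)$ inequality. In the positive
direction, Brummelhuis extended the F.~and M.~Riesz theorem to compact
groups whose centre contains a circle \cite{B87}, proved a microlocal
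form of it \cite{Bmicro}, and gave a version for compact Lie groups
\cite{BLie}. Riesz sets in this setting also supply Arens regular
ideals of $L^1(G)$; see Esmailvandi, Filali and Galindo \cite{EFG}. As
far as we know, the existence problem for infinite Riesz sets has
remained open even for $SU(2)$. We solve it for all connected groups.

\begin{theorem}\label{thm:main}
For a compact connected group $G$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item every Riesz subset of $\widehat G$ is finite;
\item $M_E(G)$ contains a nonzero singular measure for every infinite
$E\subseteq\widehat G$;
\item $G$ is a Lie group and all its irreducible representations are
self-dual.
\end{enumerate}
\end{theorem}

Condition (c) says that $G$ is a semisimple Lie group whose Weyl group
contains $-1$. Equivalently, its Lie algebra is a sum of simple
algebras of types $A_1$, $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$
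and $G_2$. Thus $SU(2)$, $SO(2n+1)$ and $Sp(n)$ have no infinite Riesz
sets, whereas $SU(3)$ has them.

We deduce Theorem~\ref{thm:main} from a result on a simply connected
symmetric space $X$ of compact type, with invariant probability measure
$m$. The space $L^2(X)$ is the sum of irreducible subspaces
$\cH_\lambda$, indexed by a set $\Lambda$ of highest weights, and
$M_E(X)$, $L^p_E(X)$ and Riesz sets $E\subseteq\Lambda$ are defined as
above. Complex conjugation maps $\cH_\lambda$ onto $\cH_{\lambda^*}$,
where $\lambda\mapsto\lambda^*$ is a linear isometry. We call $\lambda$
\emph{self-conjugate} if $\lambda^*=\lambda$, and we write $E_\infty$
for the set of limit points of $\lambda/|\lambda|$ as
$\lambda\to\infty$ in $E$.

\begin{theorem}[Symmetric and antisymmetric spectra]\label{thm:sym}
Let $X$ be as above and let $E\subseteq\Lambda$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
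\item If $E$ contains infinitely many self-conjugate weights, then
$M_E(X)$ contains a nonzero real singular measure.
\item If $E_\infty\cap E_\infty^*=\varnothing$, then $E$ is a Riesz set.
\end{enumerate}
Consequently, $X$ has an infinite Riesz set if and only if its Weyl
group does not contain $-1$. If $C$ is the convex cone generated by
finitely many elements of $\Lambda$, then $C\cap\Lambda$ is a Riesz set
if and only if $C\cap C^*=\{0\}$.
\end{theorem}

Part (ii) follows quickly from \cite{Bmicro} and should be regarded as
due to Brummelhuis; compare \cite{BLie}. The new assertion is (i), in
which no restriction is placed on the sparseness of $E$.

The same construction gives a correction theorem of Menshov type. A
finite group $Z$, which generalizes the antipodal map, acts on $X$. It
acts on each $\cH_\lambda$ by a character, the \emph{parity} of
$\lambda$; see Section~\ref{subsec:parity}.

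\begin{theorem}[Correction with an arbitrarily thin spectrum]\label{thm:corr}
Suppose that $X$ is irreducible, and let $E$ be an infinite set of
self-conjugate weights of the same parity $\omega$. For every
measurable function $F$ of parity $\omega$ and every $\varepsilon>0$
there is $f\in\bigcap_{1\le p<2}L^p_E(X)$ with
$m\{f\ne F\}<\varepsilon$.
\end{theorem}

\begin{corollary}\label{cor:sphere}
Let $n\ge2$ and let $E$ be any infinite set of degrees of spherical
harmonics on $S^n$. Then $M_E(S^n)$ contains a nonzero singular
measure, and $\bigcap_{p<2}L^p_E(S^n)$ contains nonzero functions that
vanish outside sets of arbitrarily small measure. If $E$ has infinitely
many even and infinitely many odd elements, then every measurable
function agrees with an element of $\bigcap_{p<2}L^p_E(S^n)$ outside a
set of arbitrarily small measure.
\end{corollary}

On the circle all three conclusions fail as soon as $E$ has Hadamard
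gaps \cite[Chapter~V]{Zygmund}. Singular Riesz products on the spheres
of $\mathbb C^n$ are well known (see \cite{Doubtsov}), but multiplying
spherical harmonics produces degrees outside the given set.
Table~\ref{tab:cases} lists the cases of Theorem~\ref{thm:main}.

\begin{table}[t]
\centering
\caption{Infinite Riesz sets for a compact connected group}\label{tab:cases}
\small
\renewcommand{\arraystretch}{1.13}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.42\textwidth}>{\raggedright\arraybackslash}X@{}}
\toprule
Structure of the group & Outcome and reason\\
\midrule
A nontrivial character
& They exist, by the F.~and M.~Riesz theorem
(Section~\ref{sec:reduction}).\\\addlinespace
Infinitely many simple factors
& They exist, by independence (Section~\ref{sec:reduction}).\\\addlinespace
Semisimple Lie, $-1$ not in the Weyl group
& They exist, by antisymmetry of the wave front set
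(Section~\ref{sec:anti}).\\\addlinespace
Semisimple Lie, $-1$ in the Weyl group
& There are none, by a Gaussian martingale construction
(Sections~\ref{sec:radon}--\ref{sec:mart}).\\
\bottomrule
\end{tabularx}
\end{table}

To prove Theorem~\ref{thm:sym}(i), we replace the step
$F\mapsto F(1+au)$ of a Riesz product by $F\mapsto F+h$. Here $h$ is a
Gaussian random element of a single $\cH_\lambda$, with standard
deviation close to $a|F|$. Such an approximation is impossible in $L^2$,
because the $L^2$ mass of an eigenfunction spreads along geodesics. It
is possible in $L^p$ for $p<2$: the unwanted mass can be compressed
into a set of small measure.

Compressing wave packets in this way is the idea of Fefferman's
counterexample for the ball multiplier \cite{Fefferman}, and the
geometric statement we need is akin to Falconer's theorem on prescribed
projections \cite{Falconer}. We prove it by a random branching
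procedure modelled on Feller's diffusion \cite{Feller}, which handles
all ranks and all singular weights at once. Errors that are summable in
$L^1$, though not small in $L^2$, were used by Ohrysko \cite{Ohrysko}
to restrict the spectrum of a Riesz product on an abelian group.

\medskip
\noindent\textbf{Organization of the paper.}\par\nobreak
\noindent
Section~\ref{sec:prelim} records the standard facts that we use.
Section~\ref{sec:radon} contains the geometric construction, and
Section~\ref{sec:eigen} transfers it to eigenfunctions. The singular
measures and corrected functions are built in Section~\ref{sec:mart}.
Section~\ref{sec:anti} treats antisymmetric spectra, and
Section~\ref{sec:reduction} assembles the results stated above.

\subsection*{Notation and conventions}
We write $X=U/K$, where $U$ is a compact simply connected Lie group,
$K$ is the (connected) fixed group of an involution $\theta$, and the
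Lie algebra $\fk$ contains no nonzero ideal of $\fu$. The base point is
$o=K$, and $\fu=\fk\oplus\fp$ is the eigenspace decomposition of
$\theta$. All metrics come from the negative of the Killing form, and
$\pr$ denotes orthogonal projection. We fix a maximal abelian subspace
$\fa\subseteq\fp$ and a closed Weyl chamber $\fa_+$. The Weyl group of
$X$ is $W$, its longest element is $w_0$, and $\lambda^*=-w_0\lambda$.

The minimal $\theta$-invariant ideals $\fu_i$ of $\fu$ give the
decomposition $X=\prod_iX_i$ into irreducible spaces. The
\emph{components} of an element of $\fa$ are its projections on the
$\fu_i$. Haar measures have mass one. The letter $\gamma$, with or
without an index, denotes independent standard real Gaussian variables.

\section{Geometric and probabilistic preliminaries}\label{sec:prelim}

\subsection{Spherical representations}
The following is contained in the Cartan--Helgason theorem and
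Harish-Chandra's description of the invariant differential operators;
see \cite[Chapter~V, \S4, and Chapter~II, \S5]{Helgason}.

\begin{fact}\label{fact:CH}
The set $\Lambda$ is the intersection of $\fa_+$ with a lattice of full
rank. The $U$-modules $\cH_\lambda$ are irreducible and pairwise
inequivalent, and their span is dense in $C(X)$. Each is the tensor
product of the spaces attached to the components of $\lambda$.
Moreover:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $-\Delta=|\lambda|^2+2\langle\lambda,\rho\rangle$ on
$\cH_\lambda$, for a fixed $\rho\in\fa$;
\item $\cH_\lambda$ contains a function $f\ne0$ with
$f(\exp(-A)x)=e^{i\langle\lambda,A\rangle}f(x)$ for $A\in\fa$;
\item for each real $W$-invariant homogeneous polynomial $P$ of degree
$r\ge1$ on $\fa$, some formally self-adjoint invariant differential
operator of order $r$ acts on $\cH_\lambda$ by a scalar
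$P(\lambda)+O((1+|\lambda|)^{r-1})$.
\end{enumerate}
\end{fact}

\subsection{Parity and quotients}\label{subsec:parity}
The normalizer of $K$ is $N(K)=\{g\in U:\Ad(g)\fk=\fk\}$. An element of
$\fp$ that commutes with $\fk$ is central in $\fu$, hence zero.
Therefore $Z=N(K)/K$ is finite. It acts on $X$ from the right by
isometries commuting with $U$. A function has \emph{parity} $\omega$,
where $\omega$ is a character of $Z$, if $f(xz)=\omega(z)f(x)$ for
$z\in Z$. By Schur's lemma all elements of $\cH_\lambda$ have one
parity. If $\lambda$ is self-conjugate, then $\cH_\lambda$ is spanned
by real functions, so this parity takes only the values $\pm1$.

Put $D(x)=\dist(x,oZ)$. Since $\dist(goz,oz)=\dist(go,o)$,
\begin{equation}\label{eq:D}
 |D(gy)-D(y)|\le\dist(go,o)\qquad(g\in U,\ y\in X).
\end{equation}

\begin{fact}\label{fact:quot}
Let $N$ be a closed normal subgroup of a compact group $G$, and let
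$E\subseteq\widehat{G/N}\subseteq\widehat G$. Every measure in $M_E(G)$
is $N$-invariant. Push-forward is a bijection of $M_E(G)$ onto
$M_E(G/N)$ which, together with its inverse, preserves absolute
continuity and singularity.
\end{fact}

\subsection{Three facts from probability}
\begin{fact}[{\cite[Section~3.2]{Kingman}}]\label{fact:poisson}
If $(y_i)$ is a Poisson process with finite intensity measure $\Pi$ and
$h\ge0$ is measurable, then
\[
 \E\sum_ih(y_i)=\int h\dd\Pi,\qquad
 \E\exp\Bigl(-\sum_ih(y_i)\Bigr)=\exp\Bigl(-\int(1-e^{-h})\dd\Pi\Bigr).
\]
\end{fact}

\begin{fact}[Koml\'os \cite{Komlos}]\label{fact:komlos}
A bounded sequence in $L^1$ of a probability space has a subsequence
whose Ces\`aro means converge almost everywhere to an integrable
function. These means then converge in $L^q$ for every $0<q<1$.
\end{fact}

\begin{fact}[{\cite[Chapter~VII, \S5]{Doob}}]\label{fact:indep}
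A series of independent mean-zero random variables whose partial sums
are bounded in $L^1$ converges in $L^1$.
\end{fact}

\section{Positive superpositions of submanifolds}\label{sec:radon}
In this section $H\in\fa_+$ is fixed and all its components are
nonzero. Let
\[
 L=\{g\in U:\Ad(g)H=H\},\qquad Y=Lo.
\]
On a sphere, $Y$ is a great circle. For $\nu\in C(U)$ define continuous
functions on $X\times X$ and on $X$ by
\begin{equation}\label{eq:R}
 \kappa_\nu(ao,bo)=\int_K\nu(akb^{-1})\dd k,\qquad
 \cR\nu(x)=\int_L\kappa_\nu(x,lo)\dd l.
\end{equation}
Thus $\cR\nu$ is the density obtained by superposing the uniform
measures on the translates $gY$ with weights $\nu(g)$. The operator
$\cR$ commutes with left translations and preserves integrals. A change
of variables gives
\begin{equation}\label{eq:kappa}
 \int_Uh(g^{-1}x)\nu(g)\dd g=\int_X\kappa_\nu(x,y)h(y)\dd m(y)
 \qquad(h\in C(X)).
\end{equation}

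\begin{theorem}[Density below exponent one]\label{thm:dense}
Let $0<q<1$. Every nonnegative $Z$-invariant continuous function on $X$
belongs to the closure in $L^q(X)$ of the cone
$\cC=\{\cR\nu:\nu\in C(U),\ \nu\ge0\}$.
\end{theorem}

The point is that $\nu$ is nonnegative. We shall repeatedly replace a
superposition by a random sample of thin bundles of translates of $Y$.
The bundles focus far from $oZ$ but not near it. The sampling noise is
then much stronger far from $oZ$, and there it drives the density to
zero.

\subsection{Infinitesimal motions of the submanifold}
Since $\theta H=-H$, the Lie algebra $\fl$ of $L$ and its orthogonal
complement $\fm=[H,\fu]$ are $\theta$-invariant. Set
\[
 \fn=\fm\cap\fp,\qquad \fn'=\fm\cap\fk,\qquad d=\dim\fn,\qquad
 T_l=\pr_{\fn}\circ\Ad(l^{-1}):\fu\to\fn\quad(l\in L).
\]
The map $\operatorname{ad}H$ interchanges $\fn$ and $\fn'$ bijectively,
so $d\ge1$. The space $\fn=(\fk+\fl)^\perp$ is the normal space of $Y$
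at $o$, and $T_lA$ represents the normal velocity at $lo$ of the motion
generated by $A$. Note that $T_lT_l^*=I$.

The map $(l,v)\mapsto l\exp(v)o$ induces the normal exponential map
$L\times_{L\cap K}\fn\to X$ of $Y$, which is $L$-equivariant. Hence,
for $h$ supported near $Y$,
\begin{equation}\label{eq:tube}
 \int_Xh\dd m=\int_L\int_{|v|<v_0}h(l\exp(v)o)\,j(v)\dd v\dd l,
\end{equation}
where $v_0$ is small and $j$ is smooth and positive. We normalize
Lebesgue measure on $\fn$ so that $j(0)=1$.

\begin{lemma}\label{lem:sep}
Let $l\in L$. If $D(lo)=0$, then $T_l$ vanishes on $\fn'$ and is an
isometry on $\fn$. If $D(lo)>0$, then $T_l$ does not vanish identically
on $\fn'$.
\end{lemma}
\begin{proof}
The orthogonal map $\Ad(l^{-1})$ preserves $\fm$, and $D(lo)=0$ means
that $l\in N(K)$. In that case $\Ad(l^{-1})$ preserves $\fn$ and
$\fn'$, which gives the first assertion.

Suppose that $T_l\fn'=0$. Then $\Ad(l^{-1})$ preserves $\fn'$, hence
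also $\fn$. So it commutes with $\theta$ on $\fm$, and therefore on the
subalgebra generated by $\fm$. This subalgebra is normalized by $\fl$
and by $\fm$, so it is an ideal. It is $\theta$-invariant, and it meets
every $\fu_i$ nontrivially because all components of $H$ are nonzero.
It is thus all of $\fu$, and $l\in N(K)$.
\end{proof}

\subsection{Bundles that focus away from the base point}
Fix a random vector $\xi\in\fu$ with a smooth, radial, compactly
supported density. For a linear map $S:\fn\to\fn'$ and a parameter
$\eta>0$, define
\[
 J_S:\fn\to\fu,\quad J_Sv=v+Sv,\qquad
 \xi_S=(J_SJ_S^*+\eta I)^{1/2}\xi.
\]
Let $\varphi_S$ be the density of $\xi_S$ on $\fu$, and let
$\varphi_{l,S}$ be the density of $T_l\xi_S$ on $\fn$. By polar
decomposition and the rotation invariance of $\xi$, the vector
$T_l\xi_S$ has the same law as $\Sigma_{l,S}^{1/2}\pr_{\fn}\xi$, where
\[
 \Sigma_{l,S}=(T_lJ_S)(T_lJ_S)^*+\eta I.
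\]
Consequently, with a constant $c_1>0$ independent of $l$, $S$ and
$\eta$,
\begin{equation}\label{eq:L2}
 \int_{\fn}\varphi_{l,S}^2\dd v=c_1(\det\Sigma_{l,S})^{-1/2}.
\end{equation}
For fixed $\eta$ and bounded $S$, the functions $\varphi_{l,S}$ are
uniformly bounded and are supported in a common compact set.

\begin{lemma}[Focusing]\label{lem:focus}
For every $a>0$ there are $r\in(0,a)$, $C_0>0$ and a closed ball
$\cS\subset\operatorname{Hom}(\fn,\fn')$, with normalized Lebesgue
measure $\mathrm dS$, having the following property. For every $R>0$
one can choose $\eta>0$ so that
\[
 Q(l):=\int_{\cS}\int_{\fn}\varphi_{l,S}^2\dd v\dd S
\]
satisfies $Q(l)\le C_0$ when $D(lo)\le2r$, and $Q(l)\ge R$ when
$D(lo)\ge a$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sep} there is $\alpha>0$ such that
$\norm{T_l|_{\fn'}}\ge\alpha$ on the compact set
$L_a=\{l:D(lo)\ge a\}$. Let $\cS$ be the Hilbert--Schmidt ball of
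radius $2/\alpha$ about zero, and put $\Theta_l(S)=\det(T_lJ_S)$.

If $D(lo)=0$, then $|\Theta_l(S)|=1$ for every $S$. By compactness
there is $r\in(0,a)$ such that $|\Theta_l(S)|\ge1/2$ for $D(lo)\le2r$
and $S\in\cS$. Since $\det\Sigma_{l,S}\ge\Theta_l(S)^2$, the upper
bound holds with $C_0=2c_1$ for every $\eta$.

Now let $l\in L_a$. We claim that $\Theta_l$ has a zero in the interior
of $\cS$. If $T_l|_{\fn}$ is singular, take $S=0$. Otherwise choose a
unit vector $A\in\fn'$ with $|T_lA|\ge\alpha$, and then $v\in\fn$ with
$T_lv=-T_lA$. As $T_l$ is a contraction, $|v|\ge\alpha$. The map
$S=|v|^{-2}\langle\,\cdot\,,v\rangle A$ has norm at most $1/\alpha$,
and $T_lJ_Sv=0$. This proves the claim.

Changing one matrix entry of $S$ is a rank-one perturbation of
$T_lJ_S$. Hence the polynomial $\Theta_l$ is affine in each entry, and
in particular harmonic. So either it vanishes identically, or it takes
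both signs in the interior of $\cS$. In the second case it has a zero
on each member of an open family of parallel segments in $\cS$. Since
it is Lipschitz, Fubini's theorem gives, in either case,
\[
 \int_{\cS}|\Theta_l(S)|^{-1}\dd S=\infty.
\]
By \eqref{eq:L2} and monotone convergence, $Q(l)$ increases to infinity
as $\eta\downarrow0$. For each $\eta$ the function $Q$ is continuous,
so by Dini's argument the divergence is uniform on $L_a$.
\end{proof}

For small $\delta>0$, let $\beta_{\delta,S}\in C(U)$ be the density of
$\exp(\delta\xi_S)$, and put $k_{\delta,S}=\cR\beta_{\delta,S}$. This
is a probability density on $X$, supported within distance $O(\delta)$
of $Y$.

\begin{lemma}[Thin bundles]\label{lem:thin}
Fix $\eta$ and $\cS$. Let $h\in C(X)$, and let $\Psi$ be continuous on
$[0,\infty)$ with $\Psi(0)=0$. Then, uniformly in $S\in\cS$,
\[
 \lim_{\delta\to0}\delta^{-d}\int_X\Psi(\delta^dk_{\delta,S})\,h\dd m
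 =\int_Lh(lo)\int_{\fn}\Psi(\varphi_{l,S}(v))\dd v\dd l.
\]
\end{lemma}
\begin{proof}
The set $KL$ is an orbit of the isometric action
$(k,l)\cdot g=kgl^{-1}$ of $K\times L$ on $U$. It is therefore a
compact submanifold, with tangent space $\fk+\fl=\fn^\perp$ at the
identity. By \eqref{eq:R}, $\cR\beta(ao)$ is the mean of $\beta$ over
$aKL$ with respect to Riemannian volume. Thus
$k_{\delta,S}(l\exp(\delta v)o)$ is the mean of
$g\mapsto\beta_{\delta,S}(lgl^{-1})$ over $\exp(\delta v)KL$.

Choose a local parametrization $\phi$ of $KL$ by $\fn^\perp$, with
$\phi(0)$ the identity and $\phi'(0)$ the inclusion. For bounded $v$,
only points $\exp(\delta v)\phi(\delta A)$ with bounded $A$ contribute
to this mean. Uniformly on bounded sets,
\begin{gather*}
 \delta^{-1}\log\bigl(\exp(\delta v)\phi(\delta A)\bigr)
   \longrightarrow v+A,\\
 \delta^{\dim U}\beta_{\delta,S}(\exp\delta B)
   \longrightarrow\mathrm{const}\cdot\varphi_S(B)\qquad(B\in\fu),
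\end{gather*}
and the volume element is $\delta^{\dim U-d}(1+o(1))\dd A$. It follows
that
\[
 \delta^dk_{\delta,S}(l\exp(\delta v)o)\longrightarrow
 \mathrm{const}\int_{\fn^\perp}\varphi_S(\Ad(l)(v+A))\dd A
 =c\,\varphi_{l,S}(v),
\]
uniformly in $l\in L$, $S\in\cS$ and bounded $v$, with a constant $c$.
Substituting in \eqref{eq:tube} gives the assertion with
$c\,\varphi_{l,S}$ in place of $\varphi_{l,S}$. The case $\Psi(t)=t$,
$h=1$ shows that $c=1$.
\end{proof}

\subsection{Branching}
\begin{proposition}\label{prop:branch}
For every $a>0$ there is $\varepsilon>0$ such that, for every $B>0$,
some $V\in\cC$ satisfies
\begin{equation}\label{eq:branch}
 \int_XV\dd m\le\frac1\varepsilon,\qquad
 \int_X(1-e^{-V})\dd m\ge\varepsilon,\qquad
 \int_{\{D\ge2a\}}(1-e^{-V})\dd m\le\frac1B.
\end{equation}
\end{proposition}
\begin{proof}
Take $r$, $C_0$ and $\cS$ from Lemma~\ref{lem:focus}, and set
\[
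 A_0=\{D<r\},\qquad A_1=\{D\ge2a\},\qquad
 \Omega=\{g\in U:\dist(go,o)<r\}.
\]
Let $\cC_\Omega$ consist of the functions $\cR\nu$ with $\nu\ge0$
continuous and compactly supported in $\Omega$. For such $\nu$, the
relation $\kappa_\nu(x,lo)\ne0$ implies that $x=glo$ for some
$g\in\Omega$. By \eqref{eq:D}, it therefore implies
\begin{equation}\label{eq:nearfar}
 D(lo)\le2r\quad\text{if }x\in A_0,\qquad
 D(lo)\ge a\quad\text{if }x\in A_1.
\end{equation}
Fix $V_0\in\cC_\Omega$ with $\int V_0\dd m=1$ and $V_0(o)>0$, and define
\[
 \varepsilon=\frac14\int_{A_0}(1-e^{-V_0/2})\dd m>0.
\]
Given $B$, put $R=3BC_0/\varepsilon$ and choose $\eta$ by
Lemma~\ref{lem:focus}. Then choose an integer $n$ so large that
$\tau=1/(C_0n)$ satisfies $\tau R\le1$ and $\tau\varphi_{l,S}\le1$ for
all $l\in L$, $S\in\cS$.

\smallskip
\emph{One generation.}
Let $V=\cR\nu\in\cC_\Omega$. Take a Poisson process $(g_i,S_i)$ on
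$U\times\cS$ with intensity $(\tau\delta^d)^{-1}\nu(g)\dd g\dd S$, and
define
\[
 V'(x)=\tau\delta^d\sum_ik_{\delta,S_i}(g_i^{-1}x).
\]
For small $\delta$ we have $V'\in\cC_\Omega$ almost surely, and
$\E\int V'\dd m=\int V\dd m$. By Fact~\ref{fact:poisson},
\eqref{eq:kappa} and Lemma~\ref{lem:thin}, for $0<t\le1$ and $x\in X$,
\[
 \lim_{\delta\to0}\E e^{-tV'(x)}
 =\exp\Bigl(-\int_L\psi(t,l)\kappa_\nu(x,lo)\dd l\Bigr),
\]
where
\[
 \psi(t,l)=\frac1\tau\int_{\cS}\int_{\fn}
 \bigl(1-e^{-t\tau\varphi_{l,S}(v)}\bigr)\dd v\dd S.
\]
Since $y-y^2/2\le1-e^{-y}\le y-y^2/3$ on $[0,1]$,
\[
 t-\tfrac12\tau t^2Q(l)\le\psi(t,l)\le t-\tfrac13\tau t^2Q(l).
\]
Together with \eqref{eq:nearfar} and Lemma~\ref{lem:focus}, this yields
\begin{equation}\label{eq:step}
 \begin{aligned}
 \lim_{\delta\to0}\E e^{-tV'(x)}
   &\le e^{-(t-\tau C_0/2)V(x)}&&(x\in A_0),\\
 \lim_{\delta\to0}\E e^{-tV'(x)}
   &\ge e^{-(t-\tau Rt^2/3)V(x)}&&(x\in A_1).
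 \end{aligned}
\end{equation}

\smallskip
\emph{Iteration.}
Define $s_0=t_0=1$ and, for $0\le k<n$,
\[
 s_{k+1}=s_k-\tau C_0/2,\qquad t_{k+1}=t_k-\tau Rt_k^2/3.
\]
All these numbers lie in $(0,1]$, and $s_n=1/2$. Since
$1/t_{k+1}\ge1/t_k+\tau R/3$, we have $t_n\le3C_0/R=\varepsilon/B$.
Consider the functionals
\[
 \Phi_k(V)=B\int_{A_1}(1-e^{-t_kV})\dd m
 -\int_{A_0}(1-e^{-s_kV})\dd m+\varepsilon\int_XV\dd m.
\]
By \eqref{eq:step} and bounded convergence,
$\limsup_{\delta\to0}\E\Phi_k(V')\le\Phi_{k+1}(V)$ for each
$V\in\cC_\Omega$. Hence
$\inf_{\cC_\Omega}\Phi_k\le\inf_{\cC_\Omega}\Phi_{k+1}$, and
\[
 \inf_{\cC_\Omega}\Phi_0\le\Phi_n(V_0)
 \le Bt_n-4\varepsilon+\varepsilon\le-2\varepsilon.
\]
Choose $V\in\cC_\Omega$ with $\Phi_0(V)\le-\varepsilon$. Then
\[
 B\int_{A_1}(1-e^{-V})\dd m+\varepsilon\int_XV\dd m+\varepsilon
 \le\int_{A_0}(1-e^{-V})\dd m\le1,
\]
which contains the three inequalities \eqref{eq:branch}.
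\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:dense}]
The closure $\overline{\cC}$ of $\cC$ in $L^q$ is a $U$-invariant convex
cone. Fix $a>0$, and let $V_j$ be given by
Proposition~\ref{prop:branch} with $B=2^j$. Then $V_j\to0$ almost
everywhere on $\{D\ge2a\}$. By Fact~\ref{fact:komlos}, the Ces\`aro
means of a subsequence converge, almost everywhere and in $L^q$, to some
$V\in\overline{\cC}\cap L^1$. This function vanishes on $\{D\ge2a\}$.
Concavity of $1-e^{-t}$ and bounded convergence give
$\int(1-e^{-V})\dd m\ge\varepsilon$. So $V\ne0$, and after multiplying
by a constant we may assume that $\int V\dd m=1$.

Let $w\ge0$ be continuous and $Z$-invariant, and put
\[
 w_a(x)=\int_Uw(go)V(g^{-1}x)\dd g.
\]
This is an $L^1$ limit of nonnegative combinations of translates of
$V$, so $w_a\in\overline{\cC}$. We have $\int_UV(g^{-1}x)\dd g=1$, and
$V(g^{-1}x)\ne0$ implies $\dist(x,goz)<2a$ for some $z\in Z$. Since
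$w(goz)=w(go)$, it follows that $w_a\to w$ uniformly as $a\to0$.
\end{proof}

\section{Eigenfunctions with prescribed variance}\label{sec:eigen}
Call a sequence $(\lambda_n)$ of distinct weights \emph{admissible} if
its terms are self-conjugate and of one parity, and each component of
$\lambda_n$ tends to infinity.

\begin{theorem}[Prescribed variance]\label{thm:var}
Let $(\lambda_n)$ be admissible, let $s\ge0$ be a $Z$-invariant
continuous function on $X$, and let $1\le p<2$ and $\varepsilon>0$. For
infinitely many $n$ there are finitely many real functions
$u_i\in\cH_{\lambda_n}$ such that
\[
 \Bigl\|\Bigl(\sum_iu_i^2\Bigr)^{1/2}-s\Bigr\|_p<\varepsilon.
\]
\end{theorem}

The function $\sum_iu_i^2$ is the variance of the random eigenfunction
$\sum_i\gamma_iu_i$. We take the $u_i$ from translates of a highest
weight vector. On the sphere these are the Gaussian beams used by
Jakobson and Zelditch \cite{JZ} to realize quantum limits.

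\subsection{Concentration of highest weight vectors}
Write $\lambda_{n,i}$ for the components of $\lambda_n$. After passing
to a subsequence, we may assume that
$\lambda_{n,i}/|\lambda_{n,i}|\to H_i$ for each $i$. Put
$H=\sum_iH_i\in\fa_+$, and let $L$, $Y$, $\cR$ be as in
Section~\ref{sec:radon}. Let $f_n\in\cH_{\lambda_n}$ be the tensor
product of the functions provided by Fact~\ref{fact:CH}(b) on the
factors $X_i$, each normalized in $L^2$.

\begin{lemma}\label{lem:conc}
For every neighbourhood $O$ of $Y$, we have $\int_O|f_n|^2\dd m\to1$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:Y}
 Y=\{go:\Ad(g^{-1})H\in\fp\}.
\end{equation}
The inclusion from left to right is clear. If $\Ad(g^{-1})H\in\fp$,
there is $k\in K$ with $\Ad((gk)^{-1})H\in\fa_+$. For compatible
orderings of the roots, $\fa_+$ lies in a closed Weyl chamber of a
maximal torus of $U$, and such a chamber meets each adjoint orbit only
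once. Thus $\Ad((gk)^{-1})H=H$, so $gk\in L$ and $go\in Y$.

Both the set \eqref{eq:Y} and the measure $|f_n|^2m$ are products over
the factors of $X$, so we may suppose that $X$ is irreducible. Let
$H^{(n)}=\lambda_n/|\lambda_n|$. The vector field generated by
$H^{(n)}$ has length
\[
 b_n(go)=|\pr_{\fp}\Ad(g^{-1})H^{(n)}|\le1.
\]
Differentiating Fact~\ref{fact:CH}(b) along this field gives
$|\lambda_n||f_n|\le b_n|\nabla f_n|$. As $b_n^2(2-b_n^2)\le1$, we
obtain $|\lambda_n|^2(2-b_n^2)|f_n|^2\le|\nabla f_n|^2$. Integration and
Fact~\ref{fact:CH}(a) now give
\[
 \int_X(1-b_n^2)|f_n|^2\dd m\le\frac{2|\rho|}{|\lambda_n|}
 \longrightarrow0.
\]
The functions $1-b_n^2$ converge uniformly to a nonnegative continuous
function. By \eqref{eq:Y} its zero set is $Y$, and the lemma follows.
\end{proof}

\subsection{Averaging over translates}
\begin{proof}[Proof of Theorem~\ref{thm:var}]
By Theorem~\ref{thm:dense}, choose a continuous $\nu\ge0$ with
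$\int|\cR\nu-s^2|^{p/2}\dd m<\varepsilon^p$. Averaging $\nu$ over right
translations by $L$ does not change $\cR\nu$. We may therefore assume
that $\kappa_\nu(x,y)=\cR\nu(x)$ for all $y\in Y$. By \eqref{eq:kappa},
Lemma~\ref{lem:conc} and the uniform continuity of $\kappa_\nu$,
\[
 \int_U|f_n(g^{-1}x)|^2\nu(g)\dd g\longrightarrow\cR\nu(x)
 \quad\text{uniformly in }x.
\]
For each $n$, the integral is uniformly approximated by Riemann sums.
Since $\lambda_n$ is self-conjugate, the real and imaginary parts of
every translate of $f_n$ belong to $\cH_{\lambda_n}$. Each Riemann sum
is thus of the form $\sum_iu_i^2$ with real $u_i\in\cH_{\lambda_n}$.
For all large $n$ in our subsequence we obtain
$\int|\sum_iu_i^2-s^2|^{p/2}\dd m<\varepsilon^p$. It remains to use
$|\sqrt y-\sqrt{y'}|^p\le|y-y'|^{p/2}$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:var} is false for $p=2$, already on $S^2$. A weak limit
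of the measures $(\sum_iu_i^2)m$ is the projection of a measure
invariant under the geodesic flow; see \cite{JZ}. If it is nonzero, it
cannot be carried by two small antipodal caps.
\end{remark}

\section{Gaussian martingales with a prescribed spectrum}\label{sec:mart}
Throughout this section $(\lambda_n)$ is admissible, $\omega$ is its
parity, and $E=\{\lambda_n:n\ge1\}$.

\begin{theorem}[Martingale construction]\label{thm:mart}
The space $M_E(X)$ contains a nonzero real singular measure. For every
measurable $F$ of parity $\omega$ and every $\varepsilon>0$, some
$f\in\bigcap_{1\le p<2}L^p_E(X)$ satisfies $m\{f\ne F\}<\varepsilon$.
\end{theorem}

Let $\cP_N$ be the space of real functions in the span of
$\cH_{\lambda_n}$, $n\ge N$. Let $C_\omega$ be the space of real
continuous functions of parity $\omega$.

\subsection{Transfer from Markov chains}
\begin{lemma}\label{lem:transfer}
Let $\Phi,s:\R\to[0,\infty)$ be continuous, with $s$ even,
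$s(t)=O(1+|t|)$, and $\Phi(t)=O(1+|t|^p)$ for some $1\le p<2$. Put
$\cM\Phi(t)=\E\Phi(t+s(t)\gamma)$. Then, for all $F\in C_\omega$ and
$N,k\ge1$,
\[
 \inf_{h\in\cP_N}\int_X\Phi(F+h)\dd m\le\int_X(\cM^k\Phi)(F)\dd m.
\]
\end{lemma}
\begin{proof}
Denote the infimum by $I(\Phi)$. The function $\cM\Phi$ satisfies the
same hypotheses as $\Phi$, so it suffices to prove that
$I(\Phi)\le I(\cM\Phi)$.

Let $h\in\cP_N$ and $f=F+h$. Since $\omega=\pm1$ and $s$ is even,
$s\circ f$ is $Z$-invariant. If $u_i\in\cP_N$ and
$\sigma=(\sum_iu_i^2)^{1/2}$, then $\sum_i\gamma_iu_i(x)$ has the law of
$\sigma(x)\gamma$ for each $x$. Hence
\[
 I(\Phi)\le\E\int_X\Phi\Bigl(f+\sum_i\gamma_iu_i\Bigr)\dd m
 =\E\int_X\Phi(f+\sigma\gamma)\dd m.
\]
By the growth condition on $\Phi$, the right-hand side is a continuous
function of $\sigma\in L^p(X)$. Theorem~\ref{thm:var} allows us to let
$\sigma\to s\circ f$ in $L^p$. This gives
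$I(\Phi)\le\int(\cM\Phi)(f)\dd m$, and we take the infimum over $h$.
\end{proof}

We shall use the following bounds, valid for all small $a>0$:
\begin{equation}\label{eq:gauss}
 \E|1+a\gamma|\le1+6a^4,\qquad \E|1+a\gamma|^{1/2}\le1-a^2/16.
\end{equation}
They follow from $|1+y|\le1+y+2y^4$ and
$|1+y|^{1/2}=1+y/2-y^2/8+O(|y|^3)$, both of which hold on all of $\R$.

\subsection{The singular measure}
\begin{lemma}\label{lem:collapse}
For $F\in C_\omega$, $N\ge1$ and $\varepsilon>0$ there is $h\in\cP_N$
with
\[
 \norm{F+h}_1\le\norm F_1+\varepsilon,\qquad
 \int_X|F+h|^{1/2}\dd m\le\varepsilon.
\]
\end{lemma}
\begin{proof}
Let $B=1+\norm F_1/\varepsilon$, $\Phi(t)=|t|+B|t|^{1/2}$ and
$s(t)=a|t|$. By \eqref{eq:gauss},
\[
 \cM^k\Phi(t)\le(1+6a^4)^k|t|+B(1-a^2/16)^k|t|^{1/2}.
\]
Take $a=k^{-1/3}$ and let $k\to\infty$. The first coefficient tends to
one and the second to zero. Lemma~\ref{lem:transfer} thus gives $h$ with
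$\int\Phi(F+h)\dd m\le\norm F_1+\varepsilon=B\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mart}, first assertion]
For $r>0$, let $\mathcal A_r$ be the integral operator with kernel
$c_r(r-\dist(x,y))_+$, where $c_r$ is chosen so that
$\mathcal A_r1=1$. It is a mixture of averages over balls of radius at
most $r$. By the Lebesgue differentiation theorem, $\mathcal A_r\mu$
converges almost everywhere, as $r\to0$, to the density of the
absolutely continuous part of $\mu$.

Start with a nonzero real $F_0\in\cH_{\lambda_1}$ and $N_0=2$. Given
$F_{j-1}$ and $N_{j-1}$, use Lemma~\ref{lem:collapse} to choose
$F_j\in F_{j-1}+\cP_{N_{j-1}}$ with
\begin{equation}\label{eq:Fj}
 \norm{F_j}_1\le\norm{F_{j-1}}_1+2^{-j},\qquad
 \int_X|F_j|^{1/2}\dd m\le2^{-j}.
\end{equation}
Next choose $r_j\le2^{-j}$ with
$\norm{\mathcal A_{r_j}F_j-F_j}_\infty\le2^{-j}$. Approximate the kernel
of $\mathcal A_{r_j}$, uniformly within $2^{-j}$, by a finite sum
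$\sum_ia_i(x)\overline{b_i(y)}$ in which each $b_i$ belongs to some
$\cH_\lambda$. Finally, choose $N_j>N_{j-1}$ so that $\cP_{N_j}$ is
orthogonal to all these $b_i$.

The norms $\norm{F_j}_1$ are at most $C=\norm{F_0}_1+1$. Let $\mu$ be a
weak-$*$ limit point of the measures $F_jm$. It is real and belongs to
$M_E(X)$. It is nonzero because $\int F_0\dd\mu=\norm{F_0}_2^2$. The
measure $\mu-F_jm$ has norm at most $2C$ and annihilates the functions
$\overline{b_i}$ of stage $j$. Therefore
\[
 \norm{\mathcal A_{r_j}\mu-F_j}_\infty\le(2C+1)2^{-j}.
\]
By \eqref{eq:Fj}, $F_j\to0$ almost everywhere. So the absolutely
continuous part of $\mu$ is zero.
\end{proof}

\subsection{Correction on a set of small measure}
\begin{lemma}\label{lem:stop}
For every $0<\varepsilon<1$ there is $M(\varepsilon)\ge1$ with the
following property. If $F\in C_\omega$, $1\le p<2$ and $b>0$, then some
$h\in\cP_1$ satisfies
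\[
 \norm h_p\le M(\varepsilon)\norm F_\infty,\qquad
 m\{|F-h|\ge b\}<\varepsilon.
\]
\end{lemma}
\begin{proof}
By homogeneity, assume that $\norm F_\infty=1$. Fix $a$ for which
\eqref{eq:gauss} holds, and put $\zeta=1-a^2/16$. For $M\ge17^2$, let
$e(t)=\dist(t,M\mathbb Z)$ and $s=ae$. Consider the chain
$t_{k+1}=t_k+s(t_k)\gamma_k$ with $|t_0|\le1$.

Measuring from a point of $M\mathbb Z$ nearest to $t_k$, we see that
$e(t_{k+1})\le e(t_k)|1\pm a\gamma_k|$, with a sign determined by $t_k$.
Hence $\E e(t_k)^{1/2}\le\zeta^k$. Since $(t_k)$ is a martingale and
$e\le M$,
\[
 \E t_k^2\le1+a^2M^{3/2}\sum_{i\ge0}\zeta^i\le17M^{3/2}.
\]
Let $\Phi(t)=\min(1,|t|/b)+(|t|/M)^p$. For $|t|\le M/2$ the first term
is at most $(e(t)/b)^{1/2}$. By the inequalities of Chebyshev and
Jensen,
\[
 \cM^k\Phi(t_0)=\E\Phi(t_k)
 \le b^{-1/2}\zeta^k+68M^{-1/2}+(17M^{-1/2})^{1/2}.
\]
Choose $M$, depending only on $\varepsilon$, so that the last two terms
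have sum less than $\varepsilon/2$. For large $k$,
Lemma~\ref{lem:transfer} gives $h\in\cP_1$ with
$\int\Phi(F-h)\dd m<\varepsilon$. Then $m\{|F-h|\ge b\}<\varepsilon$ and
$\norm{F-h}_p\le M$, so we may take $M(\varepsilon)=M+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mart}, second assertion]
Since $\omega$ is real, we may assume that $F$ is real, and also that
$\varepsilon<1$. By Lusin's theorem, $F$ agrees with a continuous real
function $F'$ off a set of measure less than $\varepsilon/(2|Z|)$. The
function $F_1(x)=|Z|^{-1}\sum_z\omega(z)F'(xz)$ belongs to $C_\omega$,
and $m\{F_1\ne F\}<\varepsilon/2$.

Put $\varepsilon_j=2^{-j-1}\varepsilon$, $p_j=2-1/j$ and
$b_j=2^{-j}/M(\varepsilon_j)$. Given $F_j\in C_\omega$, choose
$h_j\in\cP_1$ by Lemma~\ref{lem:stop} so that
\[
 \norm{h_j}_{p_j}\le M(\varepsilon_j)\norm{F_j}_\infty,\qquad
 m\{|F_j-h_j|\ge b_{j+1}\}<\varepsilon_j.
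\]
Let $F_{j+1}$ be the truncation of $F_j-h_j$ to the interval
$[-b_{j+1},b_{j+1}]$. Truncation is an odd function, so
$F_{j+1}\in C_\omega$.

For $j\ge2$ we have $\norm{h_j}_{p_j}\le2^{-j}$. Thus $f=\sum_jh_j$
converges almost everywhere and in $L^p_E(X)$ for each $1\le p<2$. Off
a set of measure at most $\sum_j\varepsilon_j=\varepsilon/2$, none of
the truncations changes anything. There
$F_1-\sum_{i\le j}h_i=F_{j+1}\to0$, so $f=F_1$.
\end{proof}

\section{Antisymmetric spectra}\label{sec:anti}
Here we use two results from microlocal analysis. As usual, $\WF$
denotes the wave front set, a subset of the cotangent bundle with the
zero section removed.

\begin{fact}[Brummelhuis \cite{Bmicro}]\label{fact:micro}
Let $\mu$ be a complex measure on a smooth manifold. If no covector
belongs to $\WF(\mu)$ together with its negative, then $\mu$ is
absolutely continuous.
\end{fact}

\begin{fact}[{\cite{Strichartz}, \cite[Chapter~XII]{Taylor}}]\label{fact:calc}
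Let $B$ be a self-adjoint classical pseudodifferential operator of order
zero on a closed manifold, with principal symbol $b$. For
$\chi\in C^\infty(\R)$, the operator $\chi(B)$ is pseudodifferential of
order zero, with principal symbol $\chi\circ b$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textup{(ii)}]
We may assume that $E$ is infinite. Each $W$-orbit meets $\fa_+$ once,
so the compact sets $WE_\infty$ and $-WE_\infty=WE_\infty^*$ are
disjoint. Choose a real polynomial that exceeds $2$ on the first and is
less than $-2$ on the second. Take its odd part, average over $W$, and
multiply the homogeneous terms by suitable powers of $|\cdot|^2$. The
result is a $W$-invariant homogeneous polynomial $P$ of odd degree $r$
with $P>2$ on $E_\infty$.

Let $A$ be the differential operator given by Fact~\ref{fact:CH}(c), and
put $B=A(1-\Delta)^{-r/2}$. This is a self-adjoint classical operator of
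order zero, and its principal symbol $b$ is odd in the fibre variable.
Its eigenvalue on $\cH_\lambda$ exceeds $1$ for all but finitely many
$\lambda\in E$. Take a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and
to $0$ on $[1,\infty)$. If $\mu\in M_E(X)$, then $\chi(B)\mu$ has finite
spectrum and is smooth. By Fact~\ref{fact:calc} and microlocal elliptic
regularity, $\WF(\mu)\subseteq\{b>0\}$. Since $b$ is odd,
Fact~\ref{fact:micro} applies.
\end{proof}

\section{Structural reduction and the main theorems}\label{sec:reduction}

\subsection{Symmetric spaces}
\begin{proof}[Completion of the proof of Theorem~\ref{thm:sym}]
For (i), choose distinct self-conjugate weights $\lambda_n\in E$ such
that each component is either constant or tends to infinity. Write
accordingly $X=X'\times X''$ and $\lambda_n=(\lambda_n',\lambda'')$,
where $X''$ may be a point. Conjugation acts on each factor separately,
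so $\lambda_n'$ and $\lambda''$ are self-conjugate. A subsequence of
$(\lambda_n')$ has constant parity and is admissible on $X'$. Let $\mu'$
be the singular measure that Theorem~\ref{thm:mart} provides for it, and
let $u\in\cH_{\lambda''}$ be real and nonzero. Then
$\mu'\otimes(u\,m_{X''})$ is a nonzero real singular measure in
$M_E(X)$.

If $-1\in W$, then $w_0=-1$ and all weights are self-conjugate, so every
Riesz set is finite by (i). Otherwise, since $\Lambda$ spans $\fa$,
there is $\lambda\in\Lambda$ with $\lambda^*\ne\lambda$. Then
$\{k\lambda:k\ge1\}$ is a Riesz set by (ii).

Finally, let $C$ be a cone as in the statement. If $C\cap C^*=\{0\}$,
apply (ii). If not, the rational polyhedral cone $C\cap C^*$ contains
some $\lambda\in\Lambda\setminus\{0\}$. The positive multiples of
$\lambda+\lambda^*\ne0$ are self-conjugate and lie in $C\cap\Lambda$, so
(i) applies.
\end{proof}

\begin{proof}[Proofs of Theorem~\ref{thm:corr} and Corollary~\ref{cor:sphere}]
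Under the hypotheses of Theorem~\ref{thm:corr}, any enumeration of $E$
is admissible, and Theorem~\ref{thm:mart} applies.

The sphere $S^n$, $n\ge2$, is simply connected and irreducible. Its
spaces $\cH_\lambda$ are the spaces of spherical harmonics, and all are
self-conjugate. The group $Z$ is generated by the antipodal map, so the
parity is that of the degree. Any infinite $E$ has an infinite subset of
one parity. To obtain a function with small support, correct a function
of that parity which is nonzero exactly on a set of measure
$2\varepsilon$. The result is nonzero and vanishes off a set of measure
at most $3\varepsilon$. For the last assertion, correct the even and odd
parts separately.
\end{proof}

\subsection{Connected groups}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $G$ is a nontrivial semisimple Lie group, with
universal cover $\widetilde G$. The latter is the symmetric space
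$(\widetilde G\times\widetilde G)/\operatorname{diag}\widetilde G$. Its
spaces $\cH_\lambda$ are the spaces $\cH_\pi$, and self-conjugate
weights correspond to self-dual representations. If $\lambda$
corresponds to $\pi\in\widehat G$, then $k\lambda$ corresponds to a
subrepresentation of $\pi^{\otimes k}$, and hence to an element of
$\widehat G$. By Fact~\ref{fact:quot} and Theorem~\ref{thm:sym},
condition (b) holds if every $\pi\in\widehat G$ is self-dual, and (a)
fails otherwise.

A connected group has no nontrivial real character, so a group
satisfying (c) is a semisimple Lie group. Thus (c) implies (b), and
clearly (b) implies (a). It remains to find an infinite Riesz set when
$G$ is not a semisimple Lie group.

If $G$ has a nontrivial character $\chi$, then $\chi$ maps $G$ onto the
circle. By Fact~\ref{fact:quot} and the F.~and M.~Riesz theorem,
$\{\chi^k:k\ge0\}$ is a Riesz set. If $G$ has no nontrivial character,
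then by the structure theorem \cite[Chapter~9]{HM} it is a central
quotient of a product of simply connected compact simple Lie groups.
Since $G$ is not a Lie group in this case, there are infinitely many
factors. So $G$ has a quotient $\prod_{j\ge1}G_j$ with every $G_j$
nontrivial.

Choose nontrivial $\pi_j\in\widehat{G_j}$ and put $E=\{\pi_j:j\ge1\}$.
For $\mu\in M_E(\prod_jG_j)$, the marginal on the first $n$ factors has
density $\sum_{j\le n}u_j(x_j)$, where $u_j\in\cH_{\pi_j}$ does not
depend on $n$. The $u_j$ are independent and have mean zero, and these
sums have $L^1$ norm at most $\norm\mu$. By Fact~\ref{fact:indep} they
converge in $L^1$, and their limit is a density for $\mu$. Hence $E$ is
a Riesz set for the quotient, and so for $G$.
\end{proof}

\begin{remark}
When $-1\notin W$, Theorem~\ref{thm:sym} settles the existence problem
but does not describe all Riesz sets. We also leave open whether
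Theorem~\ref{thm:corr} holds with $p=2$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{B87} R.~G.~M. Brummelhuis, \emph{An F.~and M.~Riesz theorem for
bounded symmetric domains}, Ann. Inst. Fourier (Grenoble) \textbf{37}
(1987), no.~2, 139--150.
\bibitem{Bmicro} R.~G.~M. Brummelhuis, \emph{A microlocal F.~and
M.~Riesz theorem with applications}, Rev. Mat. Iberoam. \textbf{5}
(1989), 21--36.
\bibitem{BLie} R.~G.~M. Brummelhuis, \emph{An F.~and M.~Riesz theorem
for compact Lie groups}, Math. Scand. \textbf{64} (1989), 226--232.
\bibitem{CM} D.~I. Cartwright and J.~R. McMullen, \emph{A structural
criterion for the existence of infinite Sidon sets}, Pacific J. Math.
\textbf{96} (1981), 301--317.
\bibitem{Cecchini} C. Cecchini, \emph{Lacunary Fourier series on compact
Lie groups}, J. Funct. Anal. \textbf{11} (1972), 191--203.
\bibitem{Doob} J.~L. Doob, \emph{Stochastic Processes}, Wiley, New York,
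1953.
\bibitem{Doubtsov} E. Doubtsov, \emph{Mutual singularity of Riesz
products on the unit sphere}, arXiv:2404.02652.
\bibitem{EFG} R. Esmailvandi, M. Filali and J. Galindo, \emph{Arens
regularity and irregularity of ideals in Fourier and group algebras},
arXiv:2404.00296.
\bibitem{Falconer} K.~J. Falconer, \emph{Sets with prescribed
projections and Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53}
(1986), 48--64.
\bibitem{Fefferman} C. Fefferman, \emph{The multiplier problem for the
ball}, Ann. of Math. (2) \textbf{94} (1971), 330--336.
\bibitem{Feller} W. Feller, \emph{Diffusion processes in genetics},
Proc. Second Berkeley Symposium on Mathematical Statistics and
Probability, Univ. of California Press, 1951, 227--246.
\bibitem{GT} S. Giulini and G. Travaglini, \emph{$L^p$-estimates for
matrix coefficients of irreducible representations of compact groups},
Proc. Amer. Math. Soc. \textbf{80} (1980), 448--450.
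\bibitem{HW} K.~E. Hare and D.~C. Wilson, \emph{A structural criterion
for the existence of infinite central $\Lambda(p)$ sets}, Trans. Amer.
Math. Soc. \textbf{337} (1993), 907--925.
\bibitem{Helgason} S. Helgason, \emph{Groups and Geometric Analysis},
Academic Press, Orlando, 1984.
\bibitem{HM} K.~H. Hofmann and S.~A. Morris, \emph{The Structure of
Compact Groups}, de Gruyter, Berlin, 1998.
\bibitem{JZ} D. Jakobson and S. Zelditch, \emph{Classical limits of
eigenfunctions for some completely integrable systems}, Emerging
Applications of Number Theory, IMA Vol. Math. Appl. \textbf{109},
Springer, New York, 1999, 329--354.
\bibitem{Kingman} J.~F.~C. Kingman, \emph{Poisson Processes}, Oxford
Univ. Press, 1993.
\bibitem{Komlos} J. Koml\'os, \emph{A generalization of a problem of
Steinhaus}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 217--229.
\bibitem{Ohrysko} P. Ohrysko, \emph{Strongly small-2 sets that are not
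Riesz sets on compact abelian groups}, arXiv:2609.12628.
\bibitem{Strichartz} R.~S. Strichartz, \emph{A functional calculus for
elliptic pseudo-differential operators}, Amer. J. Math. \textbf{94}
(1972), 711--722.
\bibitem{Taylor} M.~E. Taylor, \emph{Pseudodifferential Operators},
Princeton Univ. Press, 1981.
\bibitem{Zygmund} A. Zygmund, \emph{Trigonometric Series}, Vol.~I,
2nd ed., Cambridge Univ. Press, 1959.
\end{thebibliography}
\end{document}
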